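# Bulk-interface correspondences for higher dimensional topological materials with crystalline symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, a change of Zak phase guarantees an interface mode only for special interfaces. We show that in dimension $d\ge2$ the correspondence becomes purely topological once the interface is allowed to turn. Suppose that two crystals with a common band gap have different Zak phases, or are opposite valley Hall phases. Then every large smooth domain of one inside the other carries interface modes throughout the gap, and their number is at least proportional to its surface area. The size of the gap and the contrast are arbitrary, and so is the interface profile, provided it respects the symmetry. We identify the responsible bulk obstruction for every space group, and prove that it is the only one for lattice models. For materials with time-reversal and inversion symmetry, it consists of the number of bands and the numbers of odd Bloch modes, the latter taken modulo 2 in the plane and modulo 4 in space.

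## 1 Introduction

We study the modes trapped between two periodic materials which share a spectral gap and are distinguished by a crystalline symmetry. The one dimensional case is well understood. Two inversion symmetric media whose parity indices differ, joined at an inversion centre, support exactly one mode in the gap [1, 2, 3]. The index is determined by Zak phases; see [4] for a recent treatment. Thiang and Zhang [3] end their paper by observing that this correspondence is not purely topological, since a potential placed at the junction can expel the mode from the gap.

In higher dimensions, the same principle is used to design waveguides from Zak phases [5, 6], valley Hall phases [7] and double band inversions [8]. The rigorous work on these designs known to us starts from a Dirac point and opens a small gap [9, 10, 11, 12, 13]. Without a small parameter, boundary spectrum is known to fill the gap when Chern numbers differ [14, 15, 16, 17], when a crystal is truncated along an irrational direction [18] (see also [19]), and for certain higher-order phases [20, 21]. These mechanisms do not distinguish two time-reversal symmetric crystals with equally many bands and symmetric localized Wannier functions. The robust effect usually attributed to such a pair is a fractional charge [22], which does not require any mode in the gap.

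We prove that such crystals nevertheless obey a gap-filling correspondence. The boundary of a macroscopic domain takes every orientation, and every position relative to the lattice. If all these local interfaces were gapped, they would provide a deformation of one crystal into the other, depending equivariantly on the normal vector. For $d\ge2$ the normal $\mathbf n$ can be turned continuously into $-\mathbf n$, and an obstruction of Borsuk–Ulam type appears.

**Outline and main results.** Section 2 defines a relation between two bulk crystals, called *directional equivalence*. It fails when Zak phases or valley indices differ (Proposition 2.2). For time-reversal and inversion symmetry in $d=2,3$, we determine it completely (Proposition 2.3).

Section 3 concerns lattice models. Its key result is that gapped planar interfaces force directional equivalence (Proposition 3.1). Conversely, two directionally equivalent crystals can be joined, after adding remote flat bands, with no spectrum in any prescribed compact part of the gap (Theorem 3.2).

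Section 4 concerns continuum models, including planar photonic crystals and acoustic, elastic and electronic crystals. Our main result is Theorem 4.3. If two crystals are not directionally equivalent, then every energy of their common gap is attained by a planar interface mode. Moreover, a smooth domain of size $R$ has at least $cR^{d-1}$ eigenvalues in each subinterval of the gap. Section 5 discusses the hypotheses and what remains open.

Several ideas have earlier sources. Following a gap-opening term as the normal turns is the standard physical argument for higher-order phases [20]. Sliding an interface through the lattice is central to [18, 19]. Proposition 3.1 is a concrete equivariant relative of Connes' Thom isomorphism [23], and its proof combines the Bott–Dirac oscillator [24] with the spectral localizer [25]. The converse uses slowly varying Hamiltonians, as in [26].

## 2 Bulk topological phases

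### 2.1 Basic setup and notation

Let $\Gamma$ be a crystallographic group of $\mathbb R^d$, with translation lattice $\Lambda$ and Brillouin torus $\mathcal B$. We write $\gamma x=gx+b$, so that $g$ always denotes the orthogonal part of $\gamma\in\Gamma$. Time reversal $\mathsf T$ may or may not be imposed. When it is, all operators and interface profiles are required to commute with it.

A **lattice space** is a sum $\mathcal H=\bigoplus_{x\in X}\mathcal H_x$ of finite dimensional Hilbert spaces over a discrete $\Gamma$-invariant set $X\subset\mathbb R^d$. It carries a unitary action of $\Gamma$ with $\gamma\mathcal H_x=\mathcal H_{\gamma x}$. The operator $\mathsf T$ is a conjugation which preserves each $\mathcal H_x$ and commutes with $\Gamma$.

In the continuum, the Hilbert space is $L^2(\mathbb R^d;\mathbb C^m)$ and $\mathsf T$ is complex conjugation. The action is $(\gamma\psi)(x)=\rho(g)\psi(\gamma^{-1}x)$, for a real orthogonal representation $\rho$.

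A **crystal** is a self-adjoint operator commuting with $\Gamma$. It is either of finite range on a lattice space, or elliptic as in Section 4.1. Throughout, $A$ and $B$ are two crystals of the same type whose spectra avoid a bounded open interval $I$.

The Bloch modes below $I$ form Hermitian vector bundles $\mathcal E_A,\mathcal E_B$ over $\mathcal B$. The element $\gamma$ maps the fibre at $k$ to the fibre at $gk$, and $\mathsf T$ maps it to the fibre at $-k$. The bundle of *all* Bloch modes of a lattice space is called **atomic**.

**Definition 1.** The crystals $A$ and $B$ are **directionally equivalent** if there are an atomic bundle $\mathcal F$ and unitary maps
$$
\Phi(\mathbf n,k):\mathcal E_A(k)\oplus\mathcal F(k)\longrightarrow\mathcal E_B(k)\oplus\mathcal F(k),
$$
continuous in $(\mathbf n,k)\in S^{d-1}\times\mathcal B$, such that
$$
\gamma\,\Phi(\mathbf n,k)=\Phi(g\mathbf n,gk)\,\gamma,\qquad \mathsf T\,\Phi(\mathbf n,k)=\Phi(\mathbf n,-k)\,\mathsf T. \tag{2.1}
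$$
The second identity is required only when $\mathsf T$ is imposed.

This is an equivalence relation, and it is compatible with direct sums. The usual stable equivalence of crystalline phases asks for a $\Phi$ independent of $\mathbf n$.

**Lemma 2.1.** *Let $P(\mathbf n,\tau)$, $0\le\tau\le1$, be $\Lambda$-periodic projections whose Bloch fibres have finite rank and are jointly continuous in $(\mathbf n,\tau,k)$. Suppose that $\gamma P(\mathbf n,\tau)\gamma^{-1}=P(g\mathbf n,\tau)$. Then the ranges at $\tau=0$ and $\tau=1$ are related by continuous unitaries satisfying (2.1).*

**Proof.** If $\|P-P'\|<1$, the unitary part of $P':\operatorname{Ran}P\to\operatorname{Ran}P'$ is an isomorphism. It is canonical, hence continuous and compatible with the symmetries. Compose such maps along a fine subdivision of $[0,1]$. ∎

### 2.2 Bulk indices

For $\gamma\in\Gamma$ and a momentum with $gk=k$, put
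$$
\chi_\gamma(k)=\frac{\det(\gamma|\mathcal E_B(k))}{\det(\gamma|\mathcal E_A(k))}.
$$
Suppose that $\Gamma$ contains the inversion $\mathcal P:x\mapsto-x$. At each of the $2^d$ momenta with $k=-k$, we then put
$$
\nu(k)=\#\{\text{odd Bloch modes of }B\text{ below }I\}-\#\{\text{odd Bloch modes of }A\text{ below }I\}.
$$

**Proposition 2.2.** *Let $d\ge2$. The crystals are not directionally equivalent in each of the following cases.*

1. *The bundles $\mathcal E_A,\mathcal E_B$ have different ranks or Chern numbers.*
2. *For some $\gamma$, the function $\chi_\gamma$ takes different values at two momenta fixed by $g$.*
3. *Both $\mathcal P$ and $\mathsf T$ are present, and some $\nu(k)$ is not divisible by $2$ (if $d=2$) or by $4$ (if $d\ge3$).*

**Proof.** Suppose that $\Phi$ exists. Fixing $\mathbf n$ excludes case 1.

As the ranks agree, $\Lambda$ acts trivially on the line bundle $\operatorname{Hom}(\det\mathcal E_A,\det\mathcal E_B)$. So the point group acts on this line bundle. The determinants $\phi_{\mathbf n}=\det\Phi(\mathbf n,\cdot)$ are unit sections of it, and $g\phi_{\mathbf n}=\phi_{g\mathbf n}$.

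Fix $\mathbf n$. Since the sphere is connected, $\phi_{g\mathbf n}$ is homotopic to $\phi_{\mathbf n}$. Hence $g\phi_{\mathbf n}=e^{i\vartheta}\phi_{\mathbf n}$ for a continuous function $\vartheta:\mathcal B\to\mathbb R$. If $g^q=1$, then $\sum_{j=0}^{q-1}\vartheta\circ g^{-j}$ takes values in $2\pi\mathbb Z$, and is therefore constant. At a fixed momentum this sum equals $q\vartheta(k)$, while $\chi_\gamma(k)=e^{i\vartheta(k)}$. This excludes case 2.

Finally, let $k=-k$ and restrict $\Phi(\cdot,k)$ to the $\mathsf T$-invariant vectors. Dividing by $\mathcal P$ gives an isomorphism of real vector bundles over $\mathbb{RP}^{d-1}$. An even mode contributes a trivial line bundle, and an odd mode contributes the tautological one. Comparing Stiefel–Whitney classes yields
$$
(1+\xi)^{|\nu(k)|}=1\quad\text{in }\mathbb Z_2[\xi]/(\xi^d).
$$
Thus $\nu(k)$ is even. For $d\ge3$, the number $\binom{|\nu(k)|}{2}$ is even as well, so $4$ divides $\nu(k)$. ∎

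For inversion symmetry, the parity counts give the complete answer.

**Proposition 2.3.** *Let $d=2$ or $3$, let $\Gamma$ be generated by $\Lambda$ and $\mathcal P$, and impose $\mathsf T$. Then $A$ and $B$ are directionally equivalent if and only if they have equally many bands below $I$ and*
$$
\nu(k)\equiv0\pmod{2^{d-1}}\quad\text{whenever }k=-k.
$$

**Proof.** Necessity follows from Proposition 2.2. We prove sufficiency in three steps.

Step 1. We construct a basic equivalent pair. On the exterior algebra of $\mathbb C^d$, let $e_j$ be exterior multiplication by the $j$-th basis vector, and let $\Sigma$ be the parity of the degree. The Hermitian involutions $c_j=e_j+e_j^*$, $\tilde c_j=i(e_j-e_j^*)$ and $\Sigma$ anticommute. Let inversion act on the orbitals by $\Sigma$. In lattice coordinates, set
$$
h(\mathbf n,\tau;k)=\sum_j\sin k_j\,\tilde c_j+\Big(\cos\pi\tau+\sum_j(1-\cos k_j)\Big)\Sigma+\sin\pi\tau\sum_jn_jc_j .
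$$
The coefficients never vanish simultaneously, so $h$ is invertible. Also,
$$
\overline{h(\mathbf n,\tau;k)}=h(\mathbf n,\tau;-k),\qquad \Sigma\,h(\mathbf n,\tau;k)\,\Sigma=h(-\mathbf n,\tau;-k).
$$
By Lemma 2.1, the crystals at $\tau=0$ and $\tau=1$ are directionally equivalent. For this pair, $\nu(0)=-2^{d-1}$, and $\nu$ vanishes at the other invariant momenta. We may translate $k$ by an invariant momentum, exchange the two crystals, and take direct sums. In this way, every function $\nu$ divisible by $2^{d-1}$ is realized by an equivalent pair.

Step 2. We show that two bundles with the same rank and parity counts are stably isomorphic over $\mathcal B$. The $\mathcal{PT}$-invariant vectors form a real $\mathbb Z_2$-equivariant bundle, from which the original bundle is recovered by complexification. Every such real bundle is a summand of a product bundle, and product bundles are atomic. It therefore suffices to show that a class in $KO_{\mathbb Z_2}(\mathcal B)$ vanishes if it vanishes at all fixed points. We use the standard exact sequences of equivariant K-theory [27].

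Decompose each circle of $\mathcal B$ as $\{\pi\}\cup(-\pi,\pi)$. This divides $\mathcal B$ into cells $\mathbb R^j$ with the antipodal action, each containing one fixed point. By induction over the skeleta, it is enough that the last map in
$$
KO^{-1}_{\mathbb Z_2}(\mathrm{pt})\to KO^{-1}(\mathbb{RP}^{j-1})\to KO_{\mathbb Z_2}(\mathbb R^j)\to KO_{\mathbb Z_2}(\mathrm{pt})
$$
be injective for $1\le j\le3$. The third group is taken with compact supports.

The stable orthogonal group has $\pi_0=\pi_1=\mathbb Z_2$ and $\pi_2=0$. Hence the second group is $\mathbb Z_2\times H^1(\mathbb{RP}^{j-1};\mathbb Z_2)$. It is generated by a constant reflection and by the map sending a line to the reflection along that line. These are the images of the automorphism $-1$ of the trivial and the sign representation. So the first map is onto, and the last is injective.

Step 3. By Step 1, choose equivalent lattice bundles $\mathcal D,\mathcal D'$ such that $\mathcal E_A\oplus\mathcal D$ and $\mathcal E_B\oplus\mathcal D'$ have the same parity counts. By Step 2, these two sums are stably isomorphic. Hence $\mathcal E_A\oplus\mathcal D$ is directionally equivalent to $\mathcal E_B\oplus\mathcal D$. Adding the bands complementary to $\mathcal D$ turns $\mathcal D$ into an atomic bundle. ∎

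## 3 Discrete models

### 3.1 Interface rules

Let $H_A,H_B$ be crystals on a lattice space $\mathcal H$. We write $H(x,y):\mathcal H_y\to\mathcal H_x$ for the blocks of an operator $H$.

An **interface rule** is a continuous family $F(\mathbf n,s)$, $(\mathbf n,s)\in S^{d-1}\times\mathbb R$, of $\Lambda$-periodic self-adjoint operators of uniformly finite range. We require that, for some width $w$,
$$
F(\mathbf n,s)=\begin{cases}H_B,&s\le-w,\\ H_A,&s\ge w,\end{cases}\qquad\quad \gamma F(\mathbf n,s)\gamma^{-1}=F(g\mathbf n,s). \tag{3.1}
$$
The rule specifies the material at signed distance $s$ from a wall with normal $\mathbf n$. It may break every point symmetry inside the wall, provided that symmetry-related walls are built in the same way.

For a domain $\Omega$, let $s_\Omega$ be the signed distance to $\partial\Omega$, negative inside. Define
$$
H_\Omega(x,y)=F\big(\nabla s_\Omega(c),s_\Omega(c)\big)(x,y),\qquad c=\tfrac12(x+y).
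$$
We use two kinds of domain.

- The half-space $\{\mathbf n\cdot x<t\}$ gives the **planar interface** $H_{\mathbf n,t}$.
- A **large domain** is $\Omega=RD+z_0$, where $D$ is a bounded $C^2$ domain and $R$ is large. Then $\nabla s_\Omega$ exists wherever $|s_\Omega|<w$.

The planar interfaces are covariant:
$$
\gamma H_{\mathbf n,t}\gamma^{-1}=H_{g\mathbf n,\;t+g\mathbf n\cdot b}. \tag{3.2}
$$

### 3.2 From gapped interfaces to bulk homotopies

The operators $F(\mathbf n,s)$ need not be gapped, even when all the $H_{\mathbf n,t}$ are. So they do not themselves give a deformation of $A$ into $B$. We construct one by treating the distance to the wall as an additional quantum coordinate.

**Proposition 3.1.** *Let $E\in I$ and $\delta>0$. If $\operatorname{dist}(E,\operatorname{Spec}H_{\mathbf n,t})\ge\delta$ for all $\mathbf n$ and $t$, then $A$ and $B$ are directionally equivalent.*

**Proof.** Subtract $E$, so that $E=0$. Convolve $F$ in $s$ with a narrow mollifier. This preserves (3.1), with a larger width, and changes all the $H_{\mathbf n,t}$ by a uniformly small amount. After decreasing $\delta$, we may thus assume that $\partial_sF$ is bounded, and that $H_A,H_B$ also have no spectrum in $(-\delta,\delta)$.

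Step 1. For $\ell\in[-\infty,\infty]$ and $\theta\in[0,1]$, define an operator $\mathbf H=\mathbf H_{\mathbf n,\ell,\theta}$ on $\mathcal H\otimes L^2(\mathbb R)$ by
$$
(\mathbf Hf)(x,u)=\sum_yF\Big(\mathbf n,\;\ell+u+\tfrac\theta2\,\mathbf n\cdot(y-x)\Big)(x,y)\;f\big(y,\;u+\theta\,\mathbf n\cdot(y-x)\big).
$$
Let $\Gamma$ act on the first tensor factor only. By (3.1),
$$
\gamma\,\mathbf H_{\mathbf n,\ell,\theta}\,\gamma^{-1}=\mathbf H_{g\mathbf n,\ell,\theta}.
$$
In particular, $\mathbf H$ is $\Lambda$-periodic. We restrict $(\ell,\theta)$ to the path
$$
(+\infty,0)\to(+\infty,1)\to(-\infty,1)\to(-\infty,0). \tag{3.3}
$$

For $\theta=1$ and finite $\ell$, the change of variable $u=\mathbf n\cdot x-t-\ell$ transforms $\mathbf H$ into $\int^\oplus H_{\mathbf n,t}\,dt$. For $\ell=\pm\infty$, the change of variable $u=\theta\,\mathbf n\cdot x-t$ transforms it into $H_A\otimes1$ or $H_B\otimes1$. Hence $\mathbf H$ is self-adjoint and $\mathbf H^2\ge\delta^2$ along the whole path.

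Since $F$ has finite range and $\partial_sF$ is bounded, the operators $\mathbf H$, $[\mathbf H,u]$ and $[\mathbf H,\partial_u]$ are uniformly bounded.

Step 2. On $L^2(\mathbb R;\mathbb C^2)$, consider
$$
\mathsf D=\begin{pmatrix}0&u-\partial_u\\ u+\partial_u&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
These operators are real, and they anticommute. The self-adjoint operator $\mathsf D$ has compact resolvent. Its kernel is spanned by $(e^{-u^2/2},0)$, on which $\sigma_3=1$.

For $\kappa>0$, put $\mathsf L=\mathbf H\sigma_3+\kappa\mathsf D$. By Step 1, $\mathbf H$ preserves the domain of $\mathsf D$, and
$$
\|\mathsf Lf\|^2=\|\mathbf Hf\|^2+\kappa^2\|\mathsf Df\|^2+\kappa\langle f,\sigma_3[\mathbf H,\mathsf D]f\rangle\ge(\delta^2-C\kappa)\|f\|^2 .
$$
Fix $\kappa$ so small that $\|\mathsf Lf\|\ge\frac\delta2\|f\|$ for all values of the parameters.

Step 3. We truncate the oscillator. Let $\Pi$ be the spectral projection of $\mathsf D$ for $[-r,r]$, and let $C_0$ be a bound for $\|\mathbf H\|$. With respect to $\Pi$ and $1-\Pi$, write
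$$
\mathsf L=\begin{pmatrix}\mathsf M&Y^*\\ Y&Z\end{pmatrix}.
$$
Then $\|Y\|\le C_0$, and $\|Z^{-1}\|\le(\kappa r-C_0)^{-1}$ when $\kappa r>C_0$. For $f$ in the range of $\Pi$,
$$
\mathsf L\,(f,\,-Z^{-1}Yf)=\big((\mathsf M-Y^*Z^{-1}Y)f,\;0\big).
$$
It follows that
$$
\|\mathsf Mf\|\ge\Big(\frac\delta2-\frac{C_0^2}{\kappa r-C_0}\Big)\|f\| .
$$
Fix $r$ so large that $\mathsf M$ is invertible for all values of the parameters.

Now $\mathsf M$ is a periodic finite-range operator on the lattice space $\mathcal H\otimes\operatorname{Ran}\Pi$. Its blocks are integrals against finitely many Hermite functions. By dominated convergence, they are continuous in $\mathbf n$ and along the path (3.3). The family is equivariant. It commutes with $\mathsf T$ if $F$ does, because $\mathsf D$ and $\sigma_3$ are real.

Step 4. Write $\operatorname{Ran}\Pi=\ker\mathsf D\oplus\mathcal R$. At the initial point of (3.3), the operator $\mathsf M$ is the direct sum of $H_A$ and of $H_A\sigma_3+\kappa\mathsf D$ on $\mathcal H\otimes\mathcal R$. On the second summand,
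$$
(\tau H_A\sigma_3+\kappa\mathsf D)^2=\tau^2H_A^2+\kappa^2\mathsf D^2>0,\qquad0\le\tau\le1 .
$$
So this summand can be deformed to $\kappa\mathsf D$ without closing the gap. The same holds at the final point, with $H_B$ in place of $H_A$.

We have obtained an equivariant family of invertible operators joining $H_A\oplus\kappa\mathsf D$ to $H_B\oplus\kappa\mathsf D$. The negative subspace of $\kappa\mathsf D$ on $\mathcal H\otimes\mathcal R$ is a lattice space. Let $\mathcal F$ be its atomic bundle, and apply Lemma 2.1 to the negative spectral projections. ∎

### 3.3 Equivalent crystals can be joined without interface modes

**Theorem 3.2.** *Let the lattice crystals $H_A,H_B$ be directionally equivalent, and let $J\subset I$ be a compact interval. Then there are a crystal $H_0$, consisting of flat bands outside $I$, and an interface rule between $H_A\oplus H_0$ and $H_B\oplus H_0$, with the following property. No planar interface has spectrum in $J$. Neither does any domain $RD+z_0$, once $R$ is large enough depending on $D$.*

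**Proof.** Choose numbers $\alpha$ below $I$ and $\beta$ above $I$. Let $\mathcal H_{\mathcal F}$ be the lattice space of the bundle $\mathcal F$ in Definition 1, and put $\mathcal H_1=\mathcal H\oplus\mathcal H_{\mathcal F}$. We work on $\mathcal H_1\oplus\mathcal H_1$. Let $H_0$ equal $\alpha$ on the first copy of $\mathcal H_{\mathcal F}$, and $\beta$ on the second copy of $\mathcal H_1$. The spectral projections below the gap then have the form $P_A\oplus0$ and $P_B\oplus0$.

The projections onto
$$
\{(\cos\tau\,\psi,\ \sin\tau\,\Phi(\mathbf n,\cdot)\psi):\psi\in\operatorname{Ran}P_A\},\qquad 0\le\tau\le\pi/2,
$$
join $P_A\oplus0$ to $0\oplus P_B$. A rotation of the two copies then leads to $P_B\oplus0$. Replace each projection $P$ by $\alpha P+\beta(1-P)$, and connect the ends linearly to $H_A\oplus H_0$ and $H_B\oplus H_0$. This gives an equivariant family with continuous Bloch fibres and with no spectrum in $I$.

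Next, multiply the blocks by $\varphi((x-y)/r)$, where $\varphi\in C_c^\infty$ is real and radial and $\varphi(0)=1$. This preserves the symmetries. It is an approximate identity in the Bloch variable, so the change is uniformly small for large $r$. Restore the endpoints by linear interpolation. We obtain a finite-range equivariant family $h(\mathbf n,\tau)$, $-1\le\tau\le1$, running from $B$ to $A$, whose spectra stay a positive distance from $J$.

Set $F(\mathbf n,s)=h(\mathbf n,s/w)$ for $|s|\le w$. Let $H$ be one of the interface operators in the statement. Take a partition of unity $\sum_j\phi_j^2=1$ on scale $L$, so that
$$
\sum_j\|[H,\phi_j]\psi\|^2\le CL^{-2}\|\psi\|^2 .
$$
For fixed $L$, the operator $H\phi_j$ is uniformly close to some $h(\mathbf n_j,\tau_j)\phi_j$ once $w$, and then $R$, are large. Apply the spectral bound for $h$ to each $\phi_j\psi$ and sum the squares. For $L$ large, this gives $\|(H-E)\psi\|\ge c\|\psi\|$ for all $E\in J$. ∎

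## 4 Continuum models

### 4.1 Preliminaries

Write $\mathcal J\psi=(\psi,\nabla\psi)$. A **medium** is a pair $(\varepsilon,a)$ of bounded measurable Hermitian matrix functions, with $\varepsilon$ uniformly positive. Its operator is
$$
\mathcal L=\varepsilon^{-1}\mathcal J^*a\,\mathcal J\qquad\text{on }L^2(\mathbb R^d;\mathbb C^m,\varepsilon\,dx), \tag{4.1}
$$
defined by its quadratic form on $H^1$. We assume uniform pointwise ellipticity, with the symmetrized gradient and Korn's inequality in the case of elasticity. After a shift of energy, the operator
$$
M=\mathcal J^*a\mathcal J+\varepsilon:H^1\to H^{-1}
$$
is then uniformly coercive. We take $I\subset(-1,\infty)$. The class includes $-\varepsilon^{-1}\nabla\cdot\mu^{-1}\nabla$, Schrödinger operators and linear elasticity.

An **interface rule** is a family $F(\mathbf n,s)$ of $\Lambda$-periodic media with uniform bounds, whose operators satisfy (3.1). We assume that $F(\mathbf n,s)(x)$ is continuous in $(\mathbf n,s)$ for each $x$, except at finitely many fixed values of $s$. A domain $\Omega$ is assigned the medium
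$$
x\longmapsto F\big(\nabla s_\Omega(x),s_\Omega(x)\big)(x).
$$
The basic example is the **sharp cut**, with $B$ inside $\Omega$ and $A$ outside. Smooth domain walls of any width are also allowed, as are coatings made of further $\Gamma$-symmetric materials.

It is convenient to replace $\mathcal L$ by the bounded operator
$$
H=-\varepsilon^{1/2}M^{-1}\varepsilon^{1/2}\qquad\text{on }L^2(\mathbb R^d;\mathbb C^m). \tag{4.2}
$$
It is unitarily equivalent to $-(\mathcal L+1)^{-1}$. From now on, energies are relabelled by the increasing map $E\mapsto-(E+1)^{-1}$. The gap then lies in $(-\infty,0)$, the Bloch bundles are unchanged, and (3.2) holds.

**Lemma 4.1.** *For media with uniform bounds, the following hold.*

1. *$\|1_SH1_{S'}\|\le Ce^{-c\operatorname{dist}(S,S')}$ for all measurable sets $S,S'$.*
2. *If two media agree outside a set $Z$, then $\|1_S(H-H')\|\le Ce^{-c\operatorname{dist}(S,Z)}$.*
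3. *If $S$ is bounded, then $H1_S$ is compact. If moreover a sequence of media converges almost everywhere, then $\|(H_j-H)1_S\|\to0$.*

**Proof.** Let $\phi$ be bounded and Lipschitz, with $\|\nabla\phi\|_\infty$ small. Then $e^\phi Me^{-\phi}-M$ is small as a map from $H^1$ to $H^{-1}$. So $e^\phi M^{-1}e^{-\phi}$ is uniformly bounded, which gives (1). Combining this bound with $M^{-1}-M'^{-1}=M^{-1}(M'-M)M'^{-1}$ gives (2), since the differences of the coefficients are supported in $Z$.

For (3), multiplication by $1_S$ is a compact map $\iota:L^2\to H^{-1}$, and
$$
H_j1_S=-\varepsilon_j^{1/2}M_j^{-1}\,\iota\,\varepsilon_j^{1/2}.
$$
By dominated convergence, the self-adjoint operators $\varepsilon_j^{1/2}$ converge strongly, and so do the $M_j$. By uniform coercivity, the $M_j^{-1}$ converge strongly as well. The compact factor $\iota$ turns this into convergence in norm. ∎

Put $H_{\mathbf n,-\infty}=H_A$ and $H_{\mathbf n,+\infty}=H_B$. By the lemma, $p\mapsto H_p1_S$ is norm continuous for bounded $S$ on the compact parameter space
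$$
\mathcal Z=S^{d-1}\times[-\infty,\infty].
$$
This holds even for the sharp cut.

### 4.2 Reduction to a lattice model

**Proposition 4.2.** *Proposition 3.1 also holds for continuum crystals and continuum interface rules.*

**Proof.** Decrease $\delta$ so that the gap bound holds for all $p\in\mathcal Z$. Choose a bounded polyhedral fundamental domain $U$ for $\Gamma$, and an interior point $x_0$ of it. The tiles $\gamma U$ are indexed by $X=\Gamma x_0$. We decompose $H_p$ into blocks accordingly.

By Lemma 4.1(1), deleting the blocks with $|x-y|>r$ changes every $H_p$ by at most $\delta/8$ when $r$ is large. Modulo $\Gamma$, finitely many pairs $(x,y)$ remain. For each such pair, the blocks $H_p(x,y)$, $p\in\mathcal Z$, form a norm compact set of compact operators.

We can therefore choose a finite dimensional, conjugation invariant subspace $\mathcal W\subset L^2(U;\mathbb C^m)$ with the following property. Compressing the truncated operators to the lattice space $\bigoplus_\gamma\gamma\mathcal W$, and extending by zero, gives operators $H'_p$ such that
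$$
\|H'_p-H_p\|\le\delta/4\qquad\text{for all }p\in\mathcal Z .
$$
Here (3.2) makes the estimate uniform over all tiles. The operators $H_p'$ again satisfy (3.2).

Since $E<0$, the bands below $E$ of $H'_A$ and $H'_B$ lie in the lattice space. Linear interpolation and Lemma 2.1 identify their Bloch bundles with $\mathcal E_A$ and $\mathcal E_B$.

Finally, define
$$
F'(\mathbf n,s)(x,y)=H'_{\mathbf n,t}(x,y),\qquad t=\tfrac12\mathbf n\cdot(x+y)-s .
$$
By (3.2), this is an equivariant family of periodic self-adjoint operators. It is continuous, and it tends uniformly to $H'_A$ and $H'_B$ as $s\to+\infty$ and $s\to-\infty$. A uniformly small change makes it constant for large $|s|$. We obtain a lattice interface rule whose planar interfaces have no spectrum within $\delta/2$ of $E$. Proposition 3.1 now applies. ∎

### 4.3 Interface modes induced by bulk topological indices

We can now state the main result.

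**Theorem 4.3.** *Let $d\ge2$, and let $A,B$ be continuum or lattice crystals with a common gap $I$. Assume that they are not directionally equivalent. Then the following hold for every interface rule.*

1. *For every $E\in I$, some planar interface carries a nonzero solution at energy $E$. Its norm on period cells is bounded, and decays exponentially with the distance from the plane.*
2. *For every open interval $J\subset I$, some planar interface commensurate with $\Lambda$ carries a guided Bloch mode with energy in $J$.*
3. *For every open interval $J\subset I$ and every bounded $C^2$ domain $D$, there are $c,R_0>0$ with the following property. For all $R\ge R_0$ and $z_0\in\mathbb R^d$, the medium with $B$ inside $RD+z_0$ and $A$ outside, joined by the given rule, has at least $cR^{d-1}$ eigenvalues in $J$, counted with multiplicity.*

**Proof.** The conclusions of Lemma 4.1 are immediate for lattice models, so we treat both cases together.

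Step 1. Fix $E\in I$. By Propositions 3.1 and 4.2, there are $p_j\in\mathcal Z$ with $\operatorname{dist}(E,\operatorname{Spec}H_{p_j})\to0$.

Let $\|\cdot\|_\infty$ denote the supremum of the $L^2$ norms over period cells, and also the associated operator norm. By Lemma 4.1(1) and the Combes–Thomas argument, every resolvent of $H_p$ has exponentially decaying blocks. It is therefore bounded for $\|\cdot\|_\infty$. Duality and interpolation give
$$
\|(H_p-z)^{-1}\|^2\le\|(H_p-z)^{-1}\|_\infty\,\|(H_p-\bar z)^{-1}\|_\infty .
$$
Taking $z=E+i/j$, we find $f_j$ with $\|f_j\|_\infty=1$ and $\|(H_{p_j}-E)f_j\|_\infty\to0$.

Translate by lattice vectors, changing $p_j$ according to (3.2), so that $f_j$ has norm at least $1/2$ on the cell at the origin. Along a subsequence, $p_j\to p\in\mathcal Z$, and $f_j\to f$ weakly on bounded sets. By Lemma 4.1(1) and (3), $H_{p_j}f_j\to H_pf$ strongly on bounded sets.

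It follows that $f_j\to f$ strongly on bounded sets. In the continuum this uses $E\ne0$, and on a lattice it is automatic. Thus $f\ne0$, $\|f\|_\infty\le1$ and $H_pf=Ef$. In the continuum, $\varepsilon^{-1/2}f$ is a weak solution of the original differential equation.

An operator with $E$ in its resolvent set has no such solution. Hence $E\in\operatorname{Spec}H_p$, and the parameter $t$ of $p$ is finite. Finally,
$$
f=(H_A-E)^{-1}(H_A-H_p)f .
$$
By Lemma 4.1(1) and (2), this gives exponential decay on the side of $A$. The other side is treated in the same way. This proves (1).

Step 2. Choose $E\in J$ and $\eta>0$ with $[E-2\eta,E+2\eta]\subset J$. By Step 1, $E\in\operatorname{Spec}H_{\mathbf n_0,t_0}$ for some planar interface. So there is a compactly supported unit vector $v$ such that
$$
\|(H_p-E)v\|<\eta \tag{4.3}
$$
at $p=(\mathbf n_0,t_0)$. By continuity, (4.3) holds on a compact neighbourhood
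$$
\mathcal U=\mathcal U_1\times[t_0-\eta_1,t_0+\eta_1].
$$

This neighbourhood contains a parameter for which $\mathbf n^\perp$ is spanned by lattice vectors. The corresponding operator has spectrum in $J$. Its Floquet fibres along the plane have discrete spectrum in $I$, by Lemma 4.1(2) and (3). One of these fibres therefore has an eigenvalue in $J$. This proves (2).

Step 3. Since $d\ge2$, the interior of $\mathcal U_1$ contains a direction $\mathbf n_1$ for which $\mathbf n_1\cdot\Lambda$ is dense in $\mathbb R$. By compactness of $\mathbb R^d/\Lambda$, there is $L$ such that every $z\in\mathbb R^d$ admits $\lambda(z)\in\Lambda$ with
$$
|z-\lambda(z)|\le L,\qquad|\mathbf n_1\cdot(z-\lambda(z))-t_0|<\eta_1/2 .
$$
At a point of $\partial D$ which maximizes $\mathbf n_1\cdot x$, the outer normal is $\mathbf n_1$. Hence there is a nonempty open patch $\Theta\subset\partial D$ on which the normal $\mathbf n$ lies in $\mathcal U_1$ and satisfies $L|\mathbf n-\mathbf n_1|<\eta_1/2$.

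Let $\Omega=RD+z_0$ and $z\in R\Theta+z_0$. After translation by $-\lambda(z)$, the tangent half-space at $z$ has its parameter in $\mathcal U$. Along any sequence of such data with $R\to\infty$, a subsequence of the translated media converges almost everywhere to a planar medium with parameter in $\mathcal U$.

Let $v_z$ be the translate of $v$ by $\lambda(z)$. Lemma 4.1(3) and (4.3) now show that
$$
\|(H_\Omega-E)v_z\|<\eta
$$
for all large $R$, uniformly in $z$ and $z_0$.

Step 4. For any fixed $L'$ and all large $R$, the set $R\Theta+z_0$ contains at least $cR^{d-1}$ points at mutual distances at least $L'$. For large $L'$, the corresponding $v_z$ have disjoint supports, and so are orthonormal. The vectors $g_z=(H_\Omega-E)v_z$ satisfy
$$
|\langle g_z,g_{z'}\rangle|\le Ce^{-c|z-z'|}.
$$
By the Schur test, their Gram matrix has norm at most $4\eta^2$ when $L'$ is large. Thus $\|(H_\Omega-E)\psi\|\le2\eta\|\psi\|$ on the span of the $v_z$. The spectral projection of $H_\Omega$ for $[E-2\eta,E+2\eta]$ therefore has rank at least $cR^{d-1}$.

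By Lemma 4.1, $H_\Omega-H_A$ is compact. So the spectrum in $I$ consists of eigenvalues of finite multiplicity. This proves (3). ∎

**Remark 1.** As in Step 1, the eigenfunctions in (3) decay exponentially away from $\partial\Omega$. The count in (3) also survives arbitrary changes of the medium, within the uniform bounds, in $o(R^{d-1})$ period cells. One simply discards the $v_z$ lying near these cells.

As applications, we consider three standard settings.

**Proposition 4.4.** *Let $d\ge2$. The conclusions of Theorem 4.3 hold for the sharp cut between continuum crystals, and for every other interface rule, in each of the following cases.*

1. **Zak phases.** *Both crystals are inversion symmetric. Their total Zak phases below $I$ differ along some closed line joining two inversion invariant momenta.*
2. **Dislocations.** *The crystal $A$ is inversion symmetric and has an odd number of bands below $I$. The crystal $B$ is its translate by $\lambda/2$, where $\lambda\in\Lambda\setminus2\Lambda$.*
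3. **Valley Hall phases.** *The dimension is two, and both crystals are invariant under $\mathsf T$ and the rotation $\mathcal R$ by $2\pi/3$. The products of the $\mathcal R$-eigenvalues below $I$ differ at the corner $K$ of the Brillouin zone.*

**Proof.** In each case we apply Proposition 2.2(2).

In case 1, the exponential of the Zak phase is the product of the parities at the two invariant momenta [28]. Hence $\chi_{\mathcal P}$ is not constant.

In case 2, the translation multiplies each parity at an invariant momentum $k$ by $e^{ik\cdot\lambda}$. The number of bands is odd, so $\chi_{\mathcal P}(k)=e^{ik\cdot\lambda}$. This takes both signs.

In case 3, $\chi_{\mathcal R}(0)$ is a cube root of unity. It is real by time-reversal symmetry, so it equals $1$. By assumption, $\chi_{\mathcal R}(K)\ne1$. ∎

**Remark 2.** Case 2 is the higher dimensional counterpart of the dislocation model in [3]. Case 3 contains the usual pair obtained by perturbing a honeycomb Dirac point with opposite signs. The two Dirac modes have $\mathcal R$-eigenvalues $e^{\pm2\pi i/3}$, and the sign decides which of them falls below the gap [9, 10]. The conclusion persists however far the two crystals are deformed, provided they keep their symmetry, their gaps stay open, and the final gaps overlap. No condition is needed on the bands away from $K$, other than the existence of the common gap.

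**Remark 3.** A planar double band inversion, as in [8], has $\nu(0)=\pm2$. By Proposition 2.3 and Theorem 3.2, time reversal and inversion do not force its gap to fill. So these two symmetries separate this design from those based on Zak phases.

## 5 Comparison of continuum and discrete models

For lattice models, Theorems 3.2 and 4.3 give a dichotomy. Either every interface rule fills the gap, or, after adding remote bands, some rule clears any prescribed compact part of it. Directional equivalence decides between the two. For $d=1$ with inversion symmetry, the sphere consists of two points, and $\Phi(-1,\cdot)$ can simply be defined from $\Phi(1,\cdot)$ by (2.1). The parities then give no obstruction. This agrees with the failure of a purely topological correspondence noted in [3].

Continuity in the position of the wall is essential. Consider the on-site model $H_A=\sigma_3$, $H_B=-\sigma_3$, with inversion acting on the orbitals by $\sigma_3$. For $d\ge2$ it satisfies Proposition 2.2(3). Yet assigning each site entirely to $A$ or to $B$ creates no mode in the gap. Such a cut jumps when the wall passes a site, so it is not an interface rule. The same applies to continuum structures assembled from whole unit cells. A geometric cut through a continuum medium, by contrast, is always continuous, by Lemma 4.1(3).

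The orientation in Theorem 4.3(1) cannot be prescribed. In the same model, take
$$
F(\mathbf n,s)=\cos\tau(s)\,\sigma_3+n_1\sin\tau(s)\,\sigma_1,
$$
where $\tau$ decreases from $\pi$ to $0$ across the wall. The interfaces with $n_1=\pm1$ are fully gapped, while those with $n_1=0$ together fill the gap. What is protected is the presence of modes somewhere along a closed boundary. We make no claim about transport around that boundary.

Two questions remain open. We have proved the converse theorem only for lattice models, and it would be interesting to realize the gapped interfaces by scalar continuum coefficients. Also, the full Maxwell system in three dimensions is not of the form (4.1). Its gradient kernel requires a replacement for Lemma 4.1(3).
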